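\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\intb}{\partial_{\mathrm{int}}}
\newcommand{\outb}{\partial_{\mathrm{out}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qfor}{\quad\text{for }}

\begin{document}

\title{Fundamental loops and Montel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith showed that if a multiply connected Fatou component of a transcendental entire function surrounds a large enough disc about the origin, then its interior and outer boundaries are fundamental loops of the fast escaping set, and all the intermediate fundamental loops lie in the component. We give a short proof of this theorem. It rests on the observation that the iterates, when divided by the iterated maximum modulus, are not normal at the boundary of the corresponding level of the fast escaping set. The only property of multiply connected Fatou components that we assume is that they are bounded.
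\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with \emph{Fatou set} $F(f)$ and \emph{Julia set} $J(f)$; see \cite{Berg} for the definitions and basic theory. Put $M(r)=M(r,f)=\max_{|z|=r}|f(z)|$, and let $M^n$ be the $n$th iterate of $r\mapsto M(r)$. For $R>0$ we consider the closed set
\[
A_R=A_R(f)=\{z : |f^n(z)|\geq M^n(R), \text{ for } n\geq 0\}.
\]
(Omitting $n=0$ gives the same set.) When $M^n(R)\to\infty$, the points whose orbits enter $A_R$ make up the \emph{fast escaping set}, which was introduced by Bergweiler and Hinkkanen \cite{BH} and was studied through the sets $A_R$ by Rippon and Stallard \cite{RS}.

We write $H_R$ for the component of $\C\setminus A_R$ containing the origin, and $L_R$ for its boundary. If $M^n(R)\to\infty$ and $H_R$ is bounded, then $A_R$ has the structure known as a \emph{spider's web}, and $H_R$ and $L_R$ are called a \emph{fundamental hole} and a \emph{fundamental loop}. Functions with a multiply connected Fatou component provide one class of examples \cite[Theorems 1.4 and 1.9(a)]{RS}.

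A set $U$ \emph{surrounds} the points in the bounded components of $\C\setminus U$. For a bounded domain $U$, the boundary of the unbounded component of $\C\setminus U$ is denoted by $\outb U$. If $0\notin\overline U$, then $\intb U$ denotes the boundary of the component of $\C\setminus\overline U$ containing the origin. Our aim is to give a simple proof of the following result of Sixsmith \cite[Theorem 1.1]{Six}.

\begin{theo}\label{Tloops}
For each transcendental entire function $f$ there is a constant $R'>0$ with the following property. Whenever $U$ is a multiply connected Fatou component of $f$ which surrounds the origin and satisfies $\dist(0,U)>R'$, there are numbers $0<R_1<R_2$ such that
\begin{enumerate}[(a)]
\item $L_{R_1}=\intb U$;
\item $L_{R_2}=\outb U$;
\item $\emptyset\neq L_R\subset U$ if $R_1<R<R_2$, and $L_R\cap U=\emptyset$ for every other $R$.
\end{enumerate}
\end{theo}

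With a few more lines we also recover \cite[Theorem 1.2]{Six}.

\begin{theo}\label{TJF}
Each fundamental loop of a transcendental entire function $f$ is contained in one of the sets $F(f)$ and $J(f)$.
\end{theo}

The proof of Theorem~\ref{Tloops} in \cite{Six} is the only earlier one that we know of. It depends on the detailed description of multiply connected Fatou components due to Bergweiler, Rippon and Stallard \cite{BRS}: their harmonic function $h$, their absorbing annuli, the convergence of the exponents of these annuli, and their minimum modulus estimates. It also needs points constructed by Wiman--Valiron theory, a fixed point theorem for polynomial-like maps, and a contraction theorem proved using Blaschke products.

We use none of these results. From \cite{Six} we keep the function $R_A$, which measures the rate of escape of a point, and the choice of $R_1$ and $R_2$ as its infimum and supremum in $U$. The new step is to consider the rescaled iterates $f^n/M^n(R)$, which cannot be normal in a domain that meets $\partial A_R$. By Montel's theorem this has two consequences. The first is a strong maximum principle for $R_A$, valid in any domain. The second is that the iterates of a domain in $F(f)$ on which $R_A$ varies cover annuli with explicit radii. This is a relative of the results on large annuli due to Zheng \cite{Zheng} and to Bergweiler, Rippon and Stallard \cite[Theorem 1.2]{BRS}.

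Section~\ref{Sback} collects the classical facts that we need. In Section~\ref{SRA} we study the rescaled iterates, and in Section~\ref{Sproofs} we deduce the two theorems.

\section{Background material}\label{Sback}

From now on $f$ is a fixed transcendental entire function, and $B(0,r)=\{z:|z|<r\}$. Recall that $J(f)$ is unbounded, that $F(f)$ and $J(f)$ are completely invariant \cite{Berg}, and that every multiply connected Fatou component is bounded \cite[Theorem 3.1]{Baker}.

We use Montel's theorem in the following form, obtained by applying the usual statement to $(g_n-p_n)/(q_n-p_n)$. The constant $\infty$ is allowed as a limit function.

\begin{lemma}\label{LMontel}
Suppose that, for each $n$, the function $g_n$ is analytic in a domain $D$ and omits two values $p_n$ and $q_n$. If $(p_n)$ and $(q_n)$ are bounded and $\inf_n|p_n-q_n|>0$, then $(g_n)$ is normal in $D$.
\end{lemma}

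The next lemma is standard plane topology; for the last statement see \cite[p.~143]{New}.

\begin{lemma}\label{Ltop}
Suppose that $U$ is a bounded domain, and let $W$ be the union of $U$ and the bounded components of $\C\setminus U$. Then $W$ is a bounded simply connected domain, and $\partial W=\outb U$ is a connected subset of $\partial U$. Each point of $W\setminus U$ is surrounded by a Jordan curve in $U$.
\end{lemma}

The function $M$ is continuous and strictly increasing, $\log M(r)$ is a convex function of $\log r$, and $\log M(r)/\log r\to\infty$ as $r\to\infty$. It follows that there is $r_0>1$ such that $M(r)\geq 2r$ and $M(r^c)\geq M(r)^c$, for $r\geq r_0$ and $c\geq1$; see \cite[Lemma 2.1]{RS}. By induction,
\begin{equation}\label{power}
M^n(r^c)\geq M^n(r)^c,\qfor r\geq r_0,\ c\geq 1,\ n\geq 0.
\end{equation}
In particular,
\begin{equation}\label{ratio}
\lim_{n\to\infty}\frac{M^n(a)}{M^n(b)}=0,\qfor r_0\leq a<b,
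\qquad\text{and}\qquad
\lim_{r\to\infty}\frac{M(3r/2)}{M(r)}=\infty.
\end{equation}

Since $|w|<s$ implies that $|f(w)|<M(s)$, the inequality $|f^n(z)|<M^n(R)$ persists for all larger $n$ once it holds for one $n$. So membership of $A_R$ need only be tested for large $n$, and
\begin{equation}\label{shift}
z\in A_R \iff f^n(z)\in A_{M^n(R)},\qfor n\geq 0.
\end{equation}
For the same reason, if $X$ is compact, then
\begin{equation}\label{compact}
X\cap A_R=\emptyset \implies |f^n|<M^n(R)\text{ on $X$, for all large $n$}.
\end{equation}
Applying this to $\partial X$ and using the maximum principle, as in \cite[Section 3]{RS}, we see that for compact $X$,
\begin{equation}\label{maxp}
X\cap A_R\neq\emptyset\implies \partial X\cap A_R\neq\emptyset.
\end{equation}

Our last preliminary is a form of Eremenko's theorem on the existence of escaping points \cite{Ere}; compare \cite[Theorem 2.3]{RS}. We include an elementary proof. The idea of using a covering result of Bohr's type for this purpose is due to Dom\'{\i}nguez \cite{Dom}.

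\begin{lemma}\label{Lcurve}
The constant $r_0$ can be chosen so that, for $r\geq r_0$, every Jordan curve in $\{z:|z|\geq 2r\}$ which surrounds the origin meets $A_r$.
\end{lemma}

\begin{proof}
We claim that, for large $r$, the set $f(B(0,2r))$ contains a circle about the origin of radius at least $2M(r)$. Otherwise there is a sequence $s_k\to\infty$ such that $g_k(z)=f(s_kz)/M(s_k)$ omits, in $B(0,2)$, a value of modulus $2$ and a value of modulus $3$. Since $|g_k(0)|\leq1$, Lemma~\ref{LMontel} shows that the $g_k$ are uniformly bounded on $\{|z|=3/2\}$, contrary to \eqref{ratio}.

Increase $r_0$ so that the claim holds for $r\geq r_0$. For these $r$ we have $M(2r,f^{n+1})\geq M(2M(r),f^n)$, and so $M(2r,f^n)\geq M^n(r)$ for all $n$, by induction. Hence $\overline{B(0,2r)}$ meets $A_r$, by \eqref{compact}. Now apply \eqref{maxp} to the closed Jordan domain bounded by the curve.
\end{proof}

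\section{The function $R_A$ and the rescaled iterates}\label{SRA}

Following \cite{Six}, except that we allow all $R>0$, we put
\[
R_A(z)=\sup\bigl(\{0\}\cup\{R>0: z\in A_R\}\bigr),\qfor z\in\C.
\]
Then $0\leq R_A(z)\leq|z|$ and, since $M$ is continuous and increasing,
\[
A_R=\{z:R_A(z)\geq R\},\qfor R>0.
\]
The key observation is as follows.

\begin{lemma}\label{Lkey}
Suppose that $r_0<a\leq b$, and that $D$ is a domain which meets $A_b$ and is not contained in $A_a$. If $M^n(a)\leq\lambda_n\leq M^n(b)$ for each $n$, then no subsequence of $(f^n/\lambda_n)$ is normal in $D$.
\end{lemma}

\begin{proof}
Take $z\in D\setminus A_a$, and choose $a'\in(r_0,a)$ with $R_A(z)<a'$. Some closed disc in $D$ about $z$ is disjoint from $A_{a'}$. On this disc $f^n/\lambda_n\to0$, by \eqref{compact} and \eqref{ratio}. By the identity theorem, any limit function of $(f^n/\lambda_n)$ in $D$ must vanish identically. However, $|f^n/\lambda_n|\geq 1$ for all $n$ at a point of $D\cap A_b$.
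\end{proof}

The first consequence is the strong maximum principle.

\begin{lemma}\label{Lmax}
Suppose that $R>r_0$, and that $R_A\leq R$ in a domain $D$. If $R_A<R$ at one point of $D$, then $R_A<R$ throughout $D$.
\end{lemma}

\begin{proof}
Put $\lambda_n=M^n(R)$. Since $2\lambda_n=M^n(S)$ for some $S>R$, it follows from \eqref{shift} that $f^n(D)$ is disjoint from $A_{2\lambda_n}$. By Lemma~\ref{Lcurve}, the latter set meets the circles about the origin of radii $4\lambda_n$ and $5\lambda_n$. So $f^n/\lambda_n$ omits, in $D$, a value of modulus $4$ and a value of modulus $5$, and these functions form a normal family. By Lemma~\ref{Lkey} with $a=b=R$, the domain $D$ cannot meet $A_R$.
\end{proof}

The second consequence is the covering property.

\begin{lemma}\label{Lcover}
Suppose that $a$, $b$ and $D$ are as in Lemma~\ref{Lkey}, and that $D\subset F(f)$. Then
\[
\{w: M^n(a)\leq|w|\leq M^n(b)\}\subset f^n(D)\subset F(f),\qfor\text{all large } n.
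\]
\end{lemma}

\begin{proof}
If not, then for infinitely many $n$ there is a point $w_n\notin f^n(D)$ in this annulus. Fix $p\in J(f)$. In $D$, the function $f^n/|w_n|$ omits $w_n/|w_n|$, which has modulus $1$, and $p/|w_n|$, which tends to $0$. So these functions are normal in $D$, contrary to Lemma~\ref{Lkey}.
\end{proof}

We use these results to keep a loop away from the Julia set. Harnack's inequality takes the place here of the distortion estimates in \cite[Theorem 1.2]{RS} and \cite[Lemma 4.3]{Six}.

\begin{lemma}\label{Lfatou}
Suppose that $R>r_0$, and that $F(f)$ meets $\partial A_R$. Then $L_R\subset F(f)$.
\end{lemma}

\begin{proof}
Let $V$ be a Fatou component that meets $\partial A_R$, and so meets both $A_R$ and its complement. By Lemma~\ref{Lmax}, $V$ meets $A_S$ for some $S>R$. As $V$ is connected, it contains a point $\zeta\in\partial A_S$.

Since $\zeta\in F(f)$ and $f^n(\zeta)\to\infty$, there is a disc about $\zeta$ in which $\log|f^n|$ is positive and harmonic for all large $n$. Put $c=\log S/\log R>1$. By Harnack's inequality and \eqref{power}, there is a smaller disc $D\subset V$ about $\zeta$ such that, for all large $n$,
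\[
c\log|f^n(z)|\geq\log|f^n(\zeta)|\geq\log M^n(S)\geq c\log M^n(R),\qfor z\in D.
\]
Thus $D\subset A_R$. We apply Lemma~\ref{Lcover} to $D$ with $a=b=S$, and to $V$ with $a=R$ and $b=S$. For large $n$ this gives
\begin{gather}
\{w:|w|=M^n(S)\}\subset f^n(D)\subset A_{M^n(R)},\label{circle}\\
\{w:M^n(R)\leq |w|\leq M^n(S)\}\subset F(f).\label{ring}
\end{gather}
The connected set $f^n(H_R)$ is disjoint from $A_{M^n(R)}$, by \eqref{shift}, and hence from the circle in \eqref{circle}. It contains $f^n(0)$, which is inside this circle. So $|f^n|\leq M^n(S)$ on $L_R$. Also $|f^n|\geq M^n(R)$ on $L_R$, because $L_R\subset A_R$. By \eqref{ring} we have $f^n(L_R)\subset F(f)$, and so $L_R\subset F(f)$.
\end{proof}

\section{Proofs of Theorem~\ref{Tloops} and Theorem~\ref{TJF}}\label{Sproofs}

\begin{proof}[Proof of Theorem~\ref{Tloops}]
Fix $r_1>r_0$ and set $R'=2M(r_1)$. Let $U$ be as in the theorem. Then $U$ is bounded; let $W$ be as in Lemma~\ref{Ltop}, so that $0\in W\setminus U$ and $\partial W\subset J(f)$. Define
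\[
R_1=\inf_{z\in U}R_A(z)\quad\text{and}\quad R_2=\sup_{z\in U}R_A(z)<\infty.
\]

First we check that $R_1>r_0$. By Lemmas~\ref{Ltop} and~\ref{Lcurve}, $U$ meets $A_{M(r_1)}$. If $U$ were not contained in $A_{r_1}$, then by Lemma~\ref{Lcover} the Fatou set would contain $\{w:M^n(r_1)\leq|w|\leq M^{n+1}(r_1)\}$ for all large $n$. This is impossible, as $J(f)$ is unbounded. Hence $R_1\geq r_1>r_0$.

Each point of $W\setminus U$ is surrounded by a Jordan curve in $U$, so $R_A\leq R_2$ in $W$, by \eqref{maxp}. Since $R_A(0)=0$, Lemma~\ref{Lmax} gives
\begin{equation}\label{inW}
R_A<R_2\quad\text{in } W.
\end{equation}
In particular $R_1<R_2$. Next, if $R_1<a\leq b<R_2$, then Lemma~\ref{Lcover} applies to $U$, and so
\begin{equation}\label{annuli}
\{w:M^n(a)\leq|w|\leq M^n(b)\}\subset F(f),\qfor\text{all large } n.
\end{equation}
It follows that every point $z$ with $R_1<R_A(z)<R_2$ lies in $F(f)$: take $a=R_A(z)$ and $b\in(a,R_2)$, and note that $f^n(z)$ is in this annulus for large $n$. Hence, by \eqref{inW}, $R_A\leq R_1$ on $J(f)\cap W$. Each bounded component of $\C\setminus U$ is compact and has its boundary in $J(f)\cap W$. So, by \eqref{maxp},
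\begin{equation}\label{holes}
R_A\leq R_1\quad\text{on } W\setminus U.
\end{equation}

To prove part (a), let $G$ be the component of $\C\setminus\overline U$ containing the origin. Then $G\subset W\setminus U$ and $R_A(0)=0$, so $R_A<R_1$ in $G$, by \eqref{holes} and Lemma~\ref{Lmax}. On the other hand, $\partial G\subset\overline U\subset A_{R_1}$. Therefore $G=H_{R_1}$, and $L_{R_1}=\intb U$.

To prove part (b), let $R_1<R<R_2$. For large $n$, the set $f^n(\partial W)$ is a connected subset of $J(f)$, and so is disjoint from the circle $\{|w|=M^n(R)\}$, by \eqref{annuli}. Since $W$ meets $A_R$, so does $\partial W$, by \eqref{maxp}. Hence $f^n(\partial W)$ lies outside this circle, and we deduce that $\partial W\subset A_R$. Letting $R\to R_2$ gives $\partial W\subset A_{R_2}$. Together with \eqref{inW}, this shows that $W=H_{R_2}$, and $L_{R_2}=\outb U$.

Finally we turn to part (c). If $R\leq R_1$, then $H_R\subset H_{R_1}=G$, so $L_R$ lies in $\overline G$, which is disjoint from $U$. If $R\geq R_2$, then $U\subset W\subset H_R$, and again $L_R\cap U=\emptyset$. Now let $R_1<R<R_2$. Then $H_R\subset W$, so $L_R$ is a non-empty subset of $\overline W$. By \eqref{holes} it does not meet $W\setminus U$. The domain $U$ meets both $A_R$ and its complement, and hence meets $\partial A_R$. So $L_R\subset F(f)$, by Lemma~\ref{Lfatou}, and $L_R$ does not meet $\partial W$ either. Thus $L_R\subset U$.
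\end{proof}

\begin{proof}[Proof of Theorem~\ref{TJF}]
Suppose that a fundamental loop $L_R$ meets $F(f)$, and choose $n$ such that $S=M^n(R)>r_0$. By \eqref{shift}, the connected set $f^n(H_R)$ is disjoint from $A_S$. It contains the point $f^n(0)\in B(0,S)\subset H_S$, and so lies in $H_S$. Hence $f^n(L_R)\subset\overline{H_S}\cap A_S=L_S\subset\partial A_S$. So $F(f)$ meets $\partial A_S$, and Lemma~\ref{Lfatou} gives $L_S\subset F(f)$. Therefore $L_R\subset F(f)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Baker}
{\sc Baker, I.~N.}
\newblock Wandering domains in the iteration of entire functions.
\newblock {\em Proc. London Math. Soc. (3) 49} (1984), 563--576.

\bibitem{Berg}
{\sc Bergweiler, W.}
\newblock Iteration of meromorphic functions.
\newblock {\em Bull. Amer. Math. Soc. (N.S.) 29} (1993), 151--188.

\bibitem{BH}
{\sc Bergweiler, W., and Hinkkanen, A.}
\newblock On semiconjugation of entire functions.
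\newblock {\em Math. Proc. Cambridge Philos. Soc. 126} (1999), 565--574.

\bibitem{BRS}
{\sc Bergweiler, W., Rippon, P.~J., and Stallard, G.~M.}
\newblock Multiply connected wandering domains of entire functions.
\newblock {\em Proc. London Math. Soc. (3) 107} (2013), 1261--1301.

\bibitem{Dom}
{\sc Dom\'{\i}nguez, P.}
\newblock Dynamics of transcendental meromorphic functions.
\newblock {\em Ann. Acad. Sci. Fenn. Math. 23} (1998), 225--250.

\bibitem{Ere}
{\sc Eremenko, A.~E.}
\newblock On the iteration of entire functions.
\newblock In {\em Dynamical systems and ergodic theory (Warsaw, 1986)}, Banach Center Publ. 23 (1989), 339--345.

\bibitem{New}
{\sc Newman, M.~H.~A.}
\newblock {\em Elements of the topology of plane sets of points}.
\newblock Cambridge University Press, 1961.

\bibitem{RS}
{\sc Rippon, P.~J., and Stallard, G.~M.}
\newblock Fast escaping points of entire functions.
\newblock {\em Proc. London Math. Soc. (3) 105} (2012), 787--820.

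\bibitem{Six}
{\sc Sixsmith, D.~J.}
\newblock On fundamental loops and the fast escaping set.
\newblock arXiv:1301.2676 (2013).

\bibitem{Zheng}
{\sc Zheng, J.-H.}
\newblock On multiply-connected Fatou components in iteration of meromorphic functions.
\newblock {\em J. Math. Anal. Appl. 313} (2006), 24--37.

\end{thebibliography}

\end{document}
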